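\documentclass[11pt]{amsart}

\usepackage{amssymb}

\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[Derivations and quasinilpotent elements]{Derivations preserving quasinilpotent elements in arbitrary Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Math. Subj. Class.} 46H05, 46H15, 47B47, 47B48.}

\begin{abstract}
Let $Q$ be the set of quasinilpotent elements of an arbitrary Banach algebra $A$, and let $d$ be a possibly discontinuous derivation of $A$. We prove that $d(Q)\subseteq Q$ if and only if $d(Q)\subseteq\rad(A)$. More generally, $d^n(Q)\subseteq Q$ if and only if $d^{2n-1}(Q)\subseteq\rad(A)$. As a consequence, we determine exactly the algebras in which $d(Q)\subseteq Q$ forces $d(A)\subseteq\rad(A)$. They form a strictly larger class than the one found by Alaminos, Bre\v{s}ar, Extremera, \v{S}penko and Villena. For semisimple algebras we also describe the derivations whose values on $Q$ have countable spectrum, finite spectrum, or at most a given number of nonzero spectral values.
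\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$ is a complex Banach algebra with Jacobson radical $\rad(A)$. We write $\sigma(a)$ and $r(a)$ for the spectrum and the spectral radius of $a\in A$. The set of quasinilpotent elements of $A$ is denoted by $Q$, and the ideal that it generates by $J$. Derivations are linear, but are not assumed to be continuous.

By the theorems of Singer and Wermer \cite{SW} and Thomas \cite{Th}, a derivation $d$ of a commutative Banach algebra takes its values in the radical. Commutativity can be traded for a spectral condition on $d$, such as $d(A)\subseteq Q$ \cite{TS,MM} or $r(d(x))\le Mr(x)$ for all $x$ \cite{BM}. Both conditions imply that $d(Q)\subseteq Q$. Katavolos and Stamatopoulos \cite{KS} proved that this weaker condition suffices when $d$ is the inner derivation given by an element of $Q$. It cannot suffice in general, because Duncan and Tullo \cite{DT} found a noncommutative Banach algebra with $Q=\{0\}$.

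Alaminos, Bre\v{s}ar, Extremera, \v{S}penko and Villena \cite[Theorem 4.1]{ABESV} showed that $d(Q)\subseteq Q$ does imply $d(A)\subseteq\rad(A)$ if $A$ has their property $\beta$. This property asks for a large supply of square zero elements, and it is enjoyed by $C^*$-algebras and group algebras. Liu and Liau \cite{LL} later studied generalized derivations in the same spirit. Two questions remain.

\emph{Which derivations of an arbitrary Banach algebra satisfy $d(Q)\subseteq Q$? For which algebras do all of them map into the radical?} We answer both. Our main result, Theorem \ref{MT}, makes no assumption on $A$. It shows that
\[
d(Q)\subseteq Q\iff d(Q)\subseteq\rad(A)\iff d(J)\subseteq\rad(A),
\]
and that for every $n\ge1$
\[
d^n(Q)\subseteq Q\iff d^{2n-1}(Q)\subseteq\rad(A),
\]
where the exponent $2n-1$ is optimal. It follows that the conclusion of \cite[Theorem 4.1]{ABESV} holds for $A$ if and only if $A$ has the property $\gamma$ of Definition \ref{def} (Corollary \ref{class}). Unlike $\beta$, this property can hold in a noncommutative semisimple algebra without zero divisors (Example \ref{free}).

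In the last section we allow $d(q)$ to have nonzero spectrum. For semisimple $A$, Theorem \ref{small} identifies the supremum of the numbers of nonzero points in $\sigma(d(q))$, $q\in Q$, with the supremum of the ranks of the elements of $d(J)$. It also settles the cases of finite and of countable spectrum, where the socle and the scattered radical take the place of $\rad(A)$. The earlier results on derivations with finite spectrum \cite{BS1,Br,BoS} impose the spectral condition on all of $d(A)$.

As in \cite{ABESV}, we conjugate a quasinilpotent element and distinguish two cases, according to whether or not $d$ is implemented by an operator in a given irreducible representation. The difference is that our square zero elements are rank one operators on the representation space, which need not come from $A$. They produce eigenvalues by a perturbation argument, and density theorems carry these eigenvalues back to $A$.

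\section{The property $\gamma$}

By an irreducible representation we mean a nonzero, continuous, algebraically irreducible representation $\pi\colon A\to L(X)$ on a Banach space $X$. The kernels of these representations are the primitive ideals, and their intersection is $\rad(A)$. An empty intersection of ideals is understood to be $A$.

\begin{definition}\label{def}
We say that $A$ has the {\em property $\gamma$} if $\rad(A)$ is the intersection of the kernels of those irreducible representations $\pi\colon A\to L(X)$ for which $\dim X=1$ or $\pi(Q)\ne\{0\}$.
\end{definition}

Replacing $Q$ by $\{q\in A\,|\,q^2=0\}$ here gives the property $\beta$ of \cite{ABESV}. To describe $\gamma$ without representations, put
\[
K=\bigcap\{\ker\pi\,|\,\pi\text{ irreducible},\ \pi(Q)\ne\{0\}\}.
\]

\begin{lemma}\label{K}
We have $K\cap J\subseteq\rad(A)$ and $K=\{x\in A\,|\,xJ\subseteq\rad(A)\}$. Moreover, $A$ has the property $\gamma$ if and only if $K/\rad(A)$ is commutative.
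\end{lemma}

\begin{proof}
Each irreducible representation vanishes on $K$ or on $J$, so $KJ\subseteq K\cap J\subseteq\rad(A)$. If $\pi(Q)\ne\{0\}$, then $\pi(J)X$ spans $X$, so $xJ\subseteq\rad(A)$ implies $\pi(x)=0$. This proves the first assertion.

All representations in Definition \ref{def} vanish on $[K,K]$. Hence $\gamma$ implies that $K/\rad(A)$ is commutative. Conversely, suppose that this quotient is commutative. If $\pi(K)\ne\{0\}$, then $\pi|_K$ is irreducible and has commutative range, so $\dim X=1$. Therefore an element of $K$ that is annihilated by all one-dimensional representations lies in $\rad(A)$.
\end{proof}

\begin{example}
The property $\beta$ implies $\gamma$. By \cite[Section 2]{ABESV}, this covers commutative algebras, $C^*$-algebras, $L(X)$, and $L^1(G)$ for every locally compact group $G$. On the other hand, a noncommutative algebra with $Q=\{0\}$ does not have the property $\gamma$.
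\end{example}

\begin{example}\label{prime}
Every prime semisimple Banach algebra with $Q\ne\{0\}$ has the property $\gamma$, since $KJ=\{0\}$ forces $K=\{0\}$.
\end{example}

\begin{example}\label{free}
The property $\gamma$ does not imply $\beta$. On the free monoid $\mathcal F$ with generators $a,b$ consider the submultiplicative weight
\[
\omega(a^{k_0}ba^{k_1}\cdots ba^{k_m})=\frac1{k_0!\,k_1!\cdots k_m!}\qquad(m,k_i\ge0),
\]
and let $A=\ell^1(\mathcal F,\omega)$. Order the words by length, and words of equal length lexicographically. For nonzero $x,y\in A$, the least word in the support of $xy$ is the product of the least words of $x$ and $y$, and its coefficient is the product of their coefficients. Hence $A$ has no zero divisors.

If $x\ne0$ has least word $w$, with coefficient $\alpha$, then
\[
\|(xb)^k\|\ge|\alpha|^k\omega((wb)^k)=|\alpha|^k\omega(w)^k.
\]
Thus $xb\notin Q$, and $A$ is semisimple. Since $\|a^k\|=1/k!$, we have $a\in Q$. By Example \ref{prime}, $A$ has the property $\gamma$. As $A$ has no nonzero square zero elements, the property $\beta$ would make it commutative, which it is not.
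\end{example}

\section{Tools}

We first quote the general results on which the proofs rest. For the following theorem of Johnson and Sinclair, and of Sinclair, see \cite[Theorem 5.2.28(iii) and Proposition 2.7.22(ii)]{Dal}.

\begin{theorem}\label{ss}
Every derivation of a semisimple Banach algebra is continuous. Every continuous derivation of a Banach algebra leaves each primitive ideal invariant.
\end{theorem}

Let $\pi\colon A\to L(X)$ be irreducible. We call a derivation $d$ {\em $\pi$-inner} if there is $T\in L(X)$ such that $\pi(d(x))=[T,\pi(x)]$ for all $x\in A$, and we then say that $T$ {\em implements} $d$. Part (1) below is the density theorem of Jacobson and Sinclair \cite[Theorem 4.2.5, Corollary 4.2.6]{Ab}. Part (2) comes from \cite[Theorem 4.6]{BB} and \cite[Theorem 3.6]{BS2}; it is stated in this setting in \cite[Theorem 3.4]{ABESV}.

\begin{theorem}\label{dense}
Let $A$ be unital, let $\pi\colon A\to L(X)$ be irreducible, let $V$ be a finite-dimensional subspace of $X$, and let $F,G\colon V\to X$ be linear.
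\begin{enumerate}
\item There is $a\in A$ with $\pi(a)|_V=F$. If $F$ is injective, there is an invertible such $a$.
\item If $d$ is a continuous derivation that is not $\pi$-inner, there is $a\in A$ with $\pi(a)|_V=F$ and $\pi(d(a))|_V=G$.
\end{enumerate}
\end{theorem}

The next lemma extends \cite[Lemma 3.1]{ABESV} by means of a classical consequence of the Leibniz rule.

\begin{lemma}\label{radical}
If a derivation $d$ satisfies $d^n(\rad(A))\subseteq Q$ for some $n\ge1$, then $d(\rad(A))\subseteq\rad(A)$.
\end{lemma}

\begin{proof}
Let $R=\rad(A)$. For $x\in R$ we have $d^n(x^n)\equiv n!\,d(x)^n$ modulo $R$. An element is quasinilpotent exactly when its image in $A/R$ is, so $d(x)\in Q$. Thus the ideal $(d(R)+R)/R$ of the semisimple algebra $A/R$ consists of quasinilpotent elements, and must be zero.
\end{proof}

For $\xi\in X$ and $f\in X^*$, let $\xi\otimes f$ be the operator $\eta\mapsto f(\eta)\xi$. Put
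\[
\mathcal N=\{\xi\otimes f\,|\,f(\xi)=0\}.
\]
Riesz projections depend continuously on the operator, and nearby projections have equal rank. This gives the following standard fact.

\begin{itemize}
\item[(P)] If $\mu\ne0$ is an eigenvalue of a finite rank operator $F\in L(X)$ and $\varepsilon>0$, then every operator sufficiently close to $F$ in norm has an eigenvalue within $\varepsilon$ of $\mu$.
\end{itemize}

The next lemma is our substitute for square zero elements of $A$. It uses the familiar degeneration of a similarity orbit under conjugation by $1+tN$, where $N^2=0$. For a recent use of this device with $N$ inside the algebra, see \cite[Section 3]{AC}.

\begin{lemma}\label{inner}
Let $A$ be unital, let $\pi\colon A\to L(X)$ be irreducible, and let $a\in A$ be such that $S=\pi(a)$ is not a scalar. Let $E(Z)=\sum_{i=1}^lB_iZC_i$, where $B_i,C_i\in L(X)$. Suppose that $E(N)$ has $m\ge1$ distinct nonzero eigenvalues for some $N\in\mathcal N$. Then for every $M>0$ there is an invertible $u\in A$ such that $E(\pi(uau^{-1}))$ has $m$ distinct eigenvalues of modulus greater than $M$.
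\end{lemma}

\begin{proof}
Write $N=\xi\otimes f$. By (P), the hypothesis survives small perturbations of $N$ within $\mathcal N$. We use this to arrange that $f(S\xi)\ne0$. Choose $\eta$ with $\eta,S\eta$ linearly independent. Then $\xi'=\xi+\varepsilon\eta$ and $S\xi'$ are independent for all but finitely many $\varepsilon$. Fix $h\in X^*$ with $h(\xi)=1$. For small $\varepsilon$, the functional $f-f(\xi')h/h(\xi')$ is close to $f$ and vanishes at $\xi'$. If necessary, add to it a small functional that vanishes at $\xi'$ but not at $S\xi'$.

So let $\alpha=f(S\xi)\ne0$. The operator $U_t=1+tN$ has inverse $1-tN$, and
\[
S_t:=U_tSU_t^{-1}=S+t[N,S]-\alpha t^2N.
\]
Hence $-(\alpha t^2)^{-1}E(S_t)\to E(N)$ as $t\to\infty$. By (P), we can fix $t$ such that $E(S_t)$ has $m$ distinct eigenvalues of modulus greater than $M$. Let $\eta_1,\dots,\eta_m$ be corresponding eigenvectors.

Theorem \ref{dense}(1) gives an invertible $u\in A$ such that $\pi(u)$ agrees with $U_t$ on all the vectors $U_t^{-1}C_i\eta_j$ and $SU_t^{-1}C_i\eta_j$. Then $\pi(u)^{-1}C_i\eta_j=U_t^{-1}C_i\eta_j$, and so $\pi(uau^{-1})C_i\eta_j=S_tC_i\eta_j$. Consequently, $E(\pi(uau^{-1}))\eta_j=E(S_t)\eta_j$ for every $j$.
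\end{proof}

For derivations that are not $\pi$-inner we need to control higher powers. General density theorems of this kind are proved in \cite{BB}. What we need follows directly from Theorem \ref{dense}.

\begin{lemma}\label{outer}
Let $A$ be unital, let $\pi\colon A\to L(X)$ be irreducible, and let $d$ be a continuous derivation that is not $\pi$-inner. Let $a\in A$ and $n\ge1$, let $F\in L(X)$ have finite rank, and let $V\subseteq X$ be a finite-dimensional subspace. Then there is an invertible $u\in A$ such that, on $V$,
\[
\pi(uau^{-1})=\pi(a)\quad\text{and}\quad\pi(d^n(uau^{-1}))=\pi(d^n(a))+n!\,[F,\pi(a)].
\]
\end{lemma}

\begin{proof}
For a subspace $W$ of $X$ write $W[z]=W\oplus zW\oplus\dots\oplus z^nW$, where $z$ is a formal variable with $z^{n+1}=0$. By the Leibniz rule,
\[
\Pi(x)=\sum_{k=0}^n\frac{z^k}{k!}\pi(d^k(x))
\]
defines a continuous unital representation of $A$ on $X[z]$ that commutes with multiplication by $z$. Put $S=\pi(a)$ and consider the finite-dimensional space
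\[
W=V+FX+SFX+\sum_{k=0}^n\pi(d^k(a))V.
\]

We claim that for $1\le k\le n$ there is $x_k\in A$ with
\[
\Pi(x_k)w\equiv z^kFw\pmod{z^{k+1}}\qquad(w\in W).
\]
For $k=1$ this is Theorem \ref{dense}(2). Given $x_k$ with $k<n$, let $W'$ be the span of all coefficients of the polynomials $\Pi(x_k)w$, $w\in W$. Choose $y\in A$ such that $\pi(y)$ vanishes on $W'$ and $\pi(d(y))$ is the identity on $W'$. Then $\Pi(y)w'\equiv zw'\pmod{z^2}$ for $w'\in W'$, so we can take $x_{k+1}=yx_k$.

Now $\Pi(x_n)$ leaves $W[z]$ invariant and acts there as $z^nF$, an operator with square zero. Hence $u=\exp(x_n)$ satisfies $\Pi(u^{\pm1})=1\pm z^nF$ on $W[z]$. For $v\in V$, the vector $\Pi(au^{-1})v=\Pi(a)v-z^nSFv$ lies in $W[z]$. Therefore
\[
\Pi(uau^{-1})v=\Pi(a)v+z^n(FS-SF)v.
\]
It remains to compare the coefficients of $z^0$ and $z^n$.
\end{proof}

Finally, write $\ad_T(Z)=[T,Z]$, so that
\begin{equation}\label{binom}
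\ad_T^n(Z)=\sum_{j=0}^n(-1)^j\binom njT^{n-j}ZT^j.
\end{equation}

\begin{lemma}\label{powers}
Let $T\in L(X)$ and $n\ge1$.
\begin{enumerate}
\item If $T^n=0$, then $\ad_T^{2n-1}(Z)=0$ and $(\ad_T^n(Z))^n=0$ for all $Z\in L(X)$.
\item If $(T-\lambda)^n\ne0$ for all $\lambda\in\C$, then $\ad_T^n(N)$ has two distinct nonzero eigenvalues for some $N\in\mathcal N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each term in the expansion of $\ad_T^{2n-1}(Z)$ contains the factor $T^n$. Also, \eqref{binom} shows that $\ad_T^n(Z)$ maps $T^kX$ into $T^{k+1}X$ for every $k\ge0$.

(2) Suppose first that $\xi,T\xi,\dots,T^n\xi$ are linearly independent for some $\xi$. Choose $f\in X^*$ with $f(T^k\xi)=0$ for $k<n$ and $f(T^n\xi)=1$, and let $N=\xi\otimes f$. For $0\le k\le n$, \eqref{binom} gives
\[
\ad_T^n(N)T^k\xi\in(-1)^{n-k}\binom nkT^k\xi+\operatorname{span}\{T^i\xi\,|\,i<k\}.
\]
Thus $1$ and $-n$ are eigenvalues of $\ad_T^n(N)$.

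Otherwise each nonzero vector has a minimal polynomial of degree at most $n$, whose roots are eigenvalues of $T$. By the hypothesis, $T$ must then have eigenvectors $\xi_1,\xi_2$ with different eigenvalues $\lambda,\mu$. Let $N=(\xi_1+\xi_2)\otimes f$, where $f(\xi_1)=1$ and $f(\xi_2)=-1$. The span of $\xi_1,\xi_2$ is invariant under $T$ and $N$, and $\ad_T^n(N)$ acts on it by the matrix
\[
\begin{pmatrix}0&-(\lambda-\mu)^n\\(\mu-\lambda)^n&0\end{pmatrix}.
\]
Its eigenvalues are distinct and nonzero.
\end{proof}

\section{Main theorem}

The main theorem will be deduced from a dichotomy for a single similarity orbit.

\begin{proposition}\label{orbit}
Let $d$ be a continuous derivation of a unital Banach algebra $A$, let $\pi\colon A\to L(X)$ be irreducible, and let $n\ge1$. If $a\in A$ and $\pi(a)$ is not a scalar, then exactly one of the following holds.
\begin{enumerate}
\item[(a)] Some $T\in L(X)$ with $T^n=0$ implements $d$.
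\item[(b)] For every $M>0$ there is an invertible $u\in A$ such that $\pi(d^n(uau^{-1}))$ has two distinct eigenvalues of modulus greater than $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{powers}(1), the two statements exclude each other. Assume that (a) fails.

{\bf Case 1}. Suppose that $d$ is not $\pi$-inner, and put $S=\pi(a)$. Choose $\xi\in X$ and $f\in X^*$ with $f(\xi)=0$ and $f(S\xi)=1$, and let $N=\xi\otimes f$. Since
\[
[N,S]\xi=\xi,\qquad[N,S]S\xi=f(S^2\xi)\xi-S\xi,
\]
the finite rank operator $[N,S]$ has the eigenvalues $1$ and $-1$. By (P), for large $t$ the operator $\pi(d^n(a))+t[N,S]$ has two distinct eigenvalues of modulus greater than $M$. Now (b) follows from Lemma \ref{outer}, with $F=tN/n!$ and with $V$ spanned by two corresponding eigenvectors.

{\bf Case 2}. Suppose that $T$ implements $d$. Then so does $T-\lambda$, and hence $(T-\lambda)^n\ne0$ for all $\lambda\in\C$. We have $\pi(d^n(x))=\ad_T^n(\pi(x))$ for $x\in A$. Thus (b) follows from Lemma \ref{powers}(2) and Lemma \ref{inner}, applied to $E=\ad_T^n$.
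\end{proof}

\begin{theorem}\label{MT}
Let $A$ be any Banach algebra, let $d$ be a derivation of $A$, and let $n\ge1$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $d^n(Q)\subseteq Q$.
\item[(ii)] $d^{2n-1}(Q)\subseteq\rad(A)$.
\item[(iii)] $d^{2n-1}(x)\in\rad(A)$ and $(d^n(x))^n\in\rad(A)$ for all $x\in J$.
\item[(iv)] $d(\rad(A))\subseteq\rad(A)$, and in every irreducible representation $\pi$ with $\pi(Q)\ne\{0\}$ the derivation $d$ is implemented by an operator $T$ with $T^n=0$.
\end{enumerate}
In particular, $d(Q)\subseteq Q$ if and only if $d(J)\subseteq\rad(A)$, and in this case $d(A)\subseteq K$.
\end{theorem}

\begin{proof}
Since $\rad(A)\subseteq Q$, Lemma \ref{radical} shows that each of the four statements implies $d(\rad(A))\subseteq\rad(A)$. Given this inclusion, each is equivalent to the same statement for the induced derivation of $A/\rad(A)$. We may therefore assume that $A$ is semisimple. If $A$ has no identity, we adjoin one and set $d(1)=0$. This preserves semisimplicity and changes neither $Q$ nor $J$. The only new irreducible representation vanishes on $Q$. So we may also assume that $A$ is unital. By Theorem \ref{ss}, $d$ is continuous.

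(i)$\Rightarrow$(iv). Let $q\in Q$ and $\pi(q)\ne0$. Being quasinilpotent, $\pi(q)$ is not a scalar. Every conjugate of $q$ lies in $Q$, so (i) rules out alternative (b) of Proposition \ref{orbit}.

(iv)$\Rightarrow$(iii). Let $x\in J$. It suffices to show that every irreducible $\pi$ annihilates $d^{2n-1}(x)$ and $(d^n(x))^n$. If $\pi(Q)\ne\{0\}$, this is Lemma \ref{powers}(1). If $\pi(Q)=\{0\}$, then $x\in\ker\pi$, and $\ker\pi$ is invariant under $d$ by Theorem \ref{ss}.

Clearly (iii) implies both (i) and (ii).

(ii)$\Rightarrow$(iv). Let $q\in Q$ and $\pi(q)\ne0$. By the first implication, with $2n-1$ in place of $n$, a nilpotent operator $T$ implements $d$. Let $m$ be the least positive integer with $T^m=0$, and suppose that $m>n$. Put $B=T^{m-1}$. By \eqref{binom}, $\ad_T^{2m-2}(Z)$ is a nonzero multiple of $BZB$. As $2m-2\ge2n-1$, (ii) yields
\[
B\pi(Q)B=\{0\}.
\]
Choose $\eta$ with $\xi:=B\eta\ne0$. The vectors $\xi,\eta$ are independent because $B^2=0$. Also choose $\zeta$ such that $\zeta,\pi(q)\zeta$ are independent. By Theorem \ref{dense}(1), some invertible $u$ satisfies $\pi(u)\zeta=\xi$ and $\pi(u)\pi(q)\zeta=\eta$. Then $B\pi(uqu^{-1})B\eta=\xi\ne0$, a contradiction.

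The last assertion is the case $n=1$, in which $T=0$.
\end{proof}

\begin{remark}
Neither the order $2n-1$ nor the power $n$ in (iii) can be lowered. For $n\ge2$ take $A=M_n(\C)$, $d=\ad_T$ with $T=\sum_jE_{j,j+1}$, and $q=E_{n1}$. Then $d^{2n-2}(q)\ne0$, and
\[
d^n(q)=\sum_{j=1}^{n-1}(-1)^j\binom njE_{j,j+1}
\]
has nonzero $(n-1)$st power. The relation between $T^n=0$ and $d^{2n-1}=0$ is familiar from the work of Martindale and Miers on prime rings \cite{MaM}.
\end{remark}

\begin{remark}
The proof also gives a local statement. Let $A$ be semisimple and unital, and fix one element $q\in Q$. If $r(d(uqu^{-1}))$ is merely bounded as $u$ runs through the invertible elements, then $d$ vanishes on the ideal generated by $q$. Indeed, by Proposition \ref{orbit}, each irreducible representation annihilates $q$ or $d(A)$, and Theorem \ref{ss} applies.
\end{remark}

We can now determine the exact range of validity of the theorem of \cite{ABESV}.

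\begin{corollary}\label{class}
For a Banach algebra $A$ the following statements are equivalent.
\begin{enumerate}
\item[(i)] $A$ has the property $\gamma$.
\item[(ii)] Every derivation $d$ with $d(Q)\subseteq Q$ maps $A$ into $\rad(A)$.
\item[(iii)] Every inner derivation $d$ with $d(Q)\subseteq Q$ maps $A$ into $\rad(A)$.
\end{enumerate}
If they hold, then a derivation $d$ satisfies $d^n(Q)\subseteq Q$ if and only if $d^{2n-1}(A)\subseteq\rad(A)$.
\end{corollary}

\begin{proof}
Assume (i), and let $d^n(Q)\subseteq Q$. By Theorem \ref{MT} and Lemma \ref{powers}(1), $\pi\circ d^{2n-1}=0$ whenever $\pi(Q)\ne\{0\}$. Now let $\pi$ be one-dimensional. Theorem \ref{ss}, applied to the induced derivation of $A/\rad(A)$, shows that $d$ leaves $\ker\pi$ invariant. Since $A/\ker\pi\cong\C$ has no nonzero derivations, $\pi\circ d=0$. Hence $d^{2n-1}(A)\subseteq\rad(A)$. This proves (ii) and, together with Theorem \ref{MT}, the last assertion.

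Trivially (ii) implies (iii). For $b\in K$, Lemma \ref{K} gives $[b,Q]\subseteq K\cap J\subseteq\rad(A)\subseteq Q$. So (iii) yields $[K,A]\subseteq\rad(A)$, and (i) follows from Lemma \ref{K}.
\end{proof}

\begin{corollary}
Let $A$ be a $C^*$-algebra, a group algebra $L^1(G)$, or a prime semisimple Banach algebra with $Q\ne\{0\}$. A derivation $d$ of $A$ satisfies $d^n(Q)\subseteq Q$ if and only if $d^{2n-1}=0$.
\end{corollary}

The same method handles generalized derivations, again with no assumption on $A$.

\begin{proposition}
Let $d$ be a derivation of a Banach algebra $A$, let $b\in A$, and put $g(x)=bx+d(x)$. Then $g(Q)\subseteq Q$ if and only if $d(Q)\subseteq\rad(A)$ and $[b,Q]\subseteq\rad(A)$.
\end{proposition}

\begin{proof}
Under the two inclusions, $g(q)$ is, modulo the radical, the product of the commuting elements $b$ and $q$. Hence it is quasinilpotent for $q\in Q$.

Conversely, let $g(Q)\subseteq Q$. Then $d(\rad(A))\subseteq Q$, so as before we may assume that $A$ is semisimple and unital. An irreducible representation that vanishes on $Q$ also vanishes on $d(Q)$ and $[b,Q]$. Suppose that $\pi(q)\ne0$ for some $q\in Q$. The argument of Case 1 in Proposition \ref{orbit}, applied to $\pi(g(q))+t[N,\pi(q)]$ with $n=1$, shows that $d$ must be $\pi$-inner. Thus $\pi\circ g=E\circ\pi$, where $E(Z)=(\pi(b)+T)Z-ZT$.

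By Lemma \ref{inner}, $E(\xi\otimes f)$ has no nonzero eigenvalue when $f(\xi)=0$. For such $\xi$ and $f$ we have $E(\xi\otimes f)\xi=-f(T\xi)\xi$, so $f(T\xi)=0$. It follows that $T$ is a scalar. Then $E(\xi\otimes f)=\pi(b)\xi\otimes f$, so $f(\pi(b)\xi)=0$, and $\pi(b)$ is a scalar too. Hence $\pi$ again vanishes on $d(Q)$ and $[b,Q]$.
\end{proof}

\section{Finite and countable spectra}

In this section $A$ is semisimple and unital. The results can be applied to any derivation that leaves the radical invariant, after factoring out the radical and adjoining an identity if needed. Finite sets count as countable. We write $\sigma'(a)=\sigma(a)\setminus\{0\}$, and we use the spectral rank of Aupetit and Mouton \cite{AM2},
\[
\rank a=\sup_{y\in A}\#\sigma'(ya).
\]
For an operator on $X$, rank keeps its usual meaning. We need two known facts.

\begin{itemize}
\item[(F)] An element $c$ belongs to the socle $\soc(A)$ if and only if $\sigma(xc)$ is finite for all $x\in A$ \cite{AM1}.
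\item[(C)] There is a largest ideal $\mathcal R_s(A)$ whose elements all have countable spectrum, called the scattered radical. It is closed, it contains every left ideal whose elements all have countable spectrum, and $A/\mathcal R_s(A)$ is semisimple \cite[Theorems 8.10 and 8.11]{ShT}.
\end{itemize}

\begin{theorem}\label{small}
Let $d$ be a derivation of a semisimple unital Banach algebra $A$.
\begin{enumerate}
\item $\sigma(d(q))$ is countable for all $q\in Q$ if and only if $d(J)\subseteq\mathcal R_s(A)$.
\item $\sigma(d(q))$ is finite for all $q\in Q$ if and only if there is $s\in\soc(A)$ such that $d(x)=[s,x]$ for all $x\in J$.
\item $\displaystyle\sup_{q\in Q}\#\sigma'(d(q))=\sup_{x\in J}\rank d(x)$.
\end{enumerate}
\end{theorem}

The exact count in (3) requires some linear algebra. Given $T\in L(X)$, call a family $\xi_1,\dots,\xi_k$ {\em free} if $\xi_1,T\xi_1,\dots,\xi_k,T\xi_k$ are linearly independent. Let $k(T)$ be the supremum of the lengths of free families. Subtracting a scalar from $T$ does not change which families are free.

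\begin{lemma}\label{lin}
Let $T\in L(X)$.
\begin{enumerate}
\item If $k=k(T)<\infty$ and $\dim X\ge2k+2$, then $\rank(T-\lambda)\le k$ for some $\lambda\in\C$.
\item If $\dim X<\infty$, then $\{[T,N]\,|\,N\text{ nilpotent}\}$ is Zariski dense in $[T,L(X)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\xi_1,\dots,\xi_k$ be free, and let $W$ be the span of all $\xi_j$ and $T\xi_j$. By maximality, each $\eta\notin W$ satisfies $T\eta\equiv\lambda_\eta\eta$ modulo $W$ for some scalar $\lambda_\eta$. If $\eta,\zeta$ are independent modulo $W$, then $\lambda_\eta=\lambda_{\eta+\zeta}=\lambda_\zeta$. Since $\dim X/W\ge2$, all the $\lambda_\eta$ coincide. The vectors outside $W$ span $X$, so after subtracting a scalar we have $TX\subseteq W$.

Suppose that $TX\not\subseteq\operatorname{span}\{T\xi_1,\dots,T\xi_k\}$. After renumbering, the $\xi_1$-coordinate of $T\eta$ is nonzero for some $\eta$. We can take $\eta\notin W$, as $X$ is not a union of two proper subspaces. Pick $\zeta\notin W+\C\eta$. The vectors
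\[
T\eta,\ \xi_2,\dots,\xi_k,\ T(\xi_1+\varepsilon\zeta),\ T\xi_2,\dots,T\xi_k
\]
form a basis of $W$ for $\varepsilon=0$, and hence for small $\varepsilon\ne0$. For such $\varepsilon$, the vectors $\xi_1+\varepsilon\zeta$ and $\eta$ are independent modulo $W$. Thus $\xi_1+\varepsilon\zeta,\xi_2,\dots,\xi_k,\eta$ is free, a contradiction.

(2) Let $m=\dim X$ and write $T=\bigoplus_i(\lambda_i+H_i)$, where $H_i$ is a nilpotent Jordan block of size $m_i$. The space $\mathcal C=\bigoplus_i\C[H_i]$ has dimension $m$ and commutes with $T$. Put $Y=\bigoplus_iH_i^{\top}$.

We claim that $Y+C$ is not nilpotent for $0\ne C\in\mathcal C$. Some block $C_i$ of $C$ equals $\alpha H_i^l$ plus higher powers of $H_i$, where $\alpha\ne0$ and $0\le l<m_i$. A word in $H_i$ and $H_i^\top$ has zero trace unless both letters occur equally often. Therefore
\[
\tr\bigl((H_i^\top+C_i)^{l+1}\bigr)=(l+1)\alpha\tr\bigl((H_i^\top)^lH_i^l\bigr)=(l+1)\alpha(m_i-l)\ne0,
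\]
which proves the claim.

The nilpotent matrices form an irreducible variety of dimension $m^2-m$. So the map $(N,C)\mapsto N-C$, for $N$ nilpotent and $C\in\mathcal C$, is defined on an irreducible variety of dimension $m^2$. Its fibre over $Y$ is a single point. By the theorem on the dimension of fibres, its image is Zariski dense in $L(X)$. Since $[T,N-C]=[T,N]$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
The ``if'' parts of (1) and (2), and the inequality $\le$ in (3), are clear. Call an irreducible representation $\pi$ {\em active} if $\pi(Q)\ne\{0\}$ and $\pi\circ d\ne0$. By Theorem \ref{ss}, all other irreducible representations vanish on $d(J)$. From now on we assume that $\sigma(d(q))$ is countable for every $q\in Q$.

\smallskip
{\bf Step 1}. {\em For each active $\pi$ there is $c\in A$ with $\pi(c)\ne0$ and the following property: for every $x\in A$ there is $q\in Q$ with $\sigma'(xc)\subseteq\sigma(d(q))$.}

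By Proposition \ref{orbit} with $n=1$, there is $q_0\in Q$ such that $\pi(d(q_0))$ has two distinct eigenvalues. As $\sigma(d(q_0))$ is countable, they can be separated by a circle that misses this spectrum. The corresponding Riesz idempotent $p\in A$ fixes one eigenvector and annihilates the other, so $\pi(p)$ is not a scalar. Applying Proposition \ref{orbit} to $p$, we obtain an idempotent $e$ with $\pi(d(e))\ne0$.

Put $e'=1-e$. Since $d(e)=d(e)e-d(e')e'$, we may interchange $e$ and $e'$ if necessary and assume that $c=d(e)e$ satisfies $\pi(c)\ne0$. From $ed(e)e=e'd(e)e'=0$ we get $c=e'c=e'd(e)$. Given $x\in A$, let $q=exe'$. Then $q^2=0$ and
\[
e'd(q)=cxe'.
\]
Thus $d(q)$ lies in the closed subalgebra $B=\{y\in A\,|\,e'ye=0\}$, on which $y\mapsto e'ye'$ is a unital homomorphism into $e'Ae'$.

The function $e'(\lambda-d(q))^{-1}e$ vanishes for large $|\lambda|$, and hence on the whole connected set $\C\setminus\sigma(d(q))$. For $\lambda$ in this set, $\lambda-d(q)$ is therefore invertible in $B$, and so $\lambda e'-cxe'$ is invertible in $e'Ae'$. Consequently,
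\[
\sigma'(xc)=\sigma'(xe'c)=\sigma'(cxe')\subseteq\sigma(d(q)).
\]

\smallskip
{\bf Step 2}. {\em Proof of \textup{(1)}.} By (C), the element $c$ of Step 1 lies in $\mathcal R_s(A)$. Hence an irreducible representation that vanishes on $\mathcal R_s(A)$ is not active, and so vanishes on $d(J)$. Since $A/\mathcal R_s(A)$ is semisimple, $d(J)\subseteq\mathcal R_s(A)$.

\smallskip
In the remaining steps we assume that $\sigma(d(q))$ is finite for every $q\in Q$. We first describe an active representation $\pi\colon A\to L(X)$. By Step 1 and (F), $\pi$ does not vanish on the socle. So $\pi(e_\pi)\ne0$ for some minimal idempotent $e_\pi$.

Any irreducible representation that does not annihilate $e_\pi$ is equivalent to the left regular representation on $Ae_\pi$. This has three consequences. First, $\pi(e_\pi)=\xi_0\otimes f_0$ has rank one. Second, $d$ is implemented by an operator $T=T_\pi$, given on $Ae_\pi$ by $y\mapsto d(y)e_\pi$. Third, every irreducible representation inequivalent to $\pi$ vanishes on the ideal $I_\pi\subseteq\soc(A)$ generated by $e_\pi$. By semisimplicity, $\pi$ is then injective on $I_\pi$, and $I_\pi I_{\pi'}=\{0\}$ for inequivalent active $\pi,\pi'$. Also $d(I_\pi)\subseteq I_\pi$, because $d(e_\pi)=d(e_\pi)e_\pi+e_\pi d(e_\pi)$.

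The set $\pi(I_\pi)$ consists of finite rank operators. It contains $\xi\otimes f$ for all $\xi\in X$ and all $f$ in $X_\pi'=\{f_0\circ\pi(b)\,|\,b\in A\}$. By Theorem \ref{dense}(1), every linear functional on a finite-dimensional subspace of $X$ extends to a member of $X_\pi'$.

Suppose that finite or infinite sequences $\xi_j\in X$ and $f_j\in X_\pi'$, $j\ge1$, satisfy
\begin{equation}\label{bi}
f_i(\xi_j)=0,\qquad f_i(T\xi_j)=\delta_{ij}.
\end{equation}
Let $q_j\in I_\pi$ be determined by $\pi(q_j)=\xi_j\otimes f_j$. Then $q_iq_j=0$ for all $i,j$. So every absolutely convergent sum $q=\sum_j\varepsilon_jq_j$ satisfies
\begin{equation}\label{eig}
q^2=0,\qquad\pi(d(q))\xi_j=-\varepsilon_j\xi_j.
\end{equation}

\smallskip
{\bf Step 3}. {\em Up to equivalence there are only finitely many active representations, and $k(T_\pi)<\infty$ for each of them.}

Suppose that $\pi_1,\pi_2,\dots$ are active and pairwise inequivalent. No $T_{\pi_j}$ is a scalar. Hence \eqref{eig} provides square zero elements $a_j\in I_{\pi_j}$ such that $-1$ is an eigenvalue of $\pi_j(d(a_j))$. Choose distinct positive $\varepsilon_j$ with $\sum_j\varepsilon_j\|a_j\|<\infty$. Then $q=\sum_j\varepsilon_ja_j$ has square zero, and $\sigma(d(q))$ contains every $-\varepsilon_j$. This is a contradiction.

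Suppose next that $k(T)=\infty$ for $T=T_\pi$. By \eqref{eig}, it suffices to construct infinite sequences satisfying \eqref{bi}. Assume that the first $l\ge0$ terms have been chosen, and let $W$ be the span of $\xi_j,T\xi_j$, $1\le j\le l$. Let $V$ be the span of a free family of length $6l+1$. As $\dim W\le2l$, there is a subspace $V_0\subseteq V$ of dimension at most $4l$ such that
\[
W\cap(V+TV)\subseteq V_0+TV_0.
\]
Choose $\xi_{l+1}\in V\setminus V_0$ annihilated by the $2l$ functionals $f_j$ and $f_j\circ T$. The map $(v,v')\mapsto v+Tv'$ is injective on $V\times V$, so $\xi_{l+1}$ and $T\xi_{l+1}$ are independent modulo $W$. We can therefore choose $f_{l+1}\in X_\pi'$ that vanishes on $W+\C\xi_{l+1}$ and equals $1$ at $T\xi_{l+1}$. This completes the induction.

\smallskip
Below, sums over $\pi$ run over representatives of the active equivalence classes.

\smallskip
{\bf Step 4}. {\em Proof of \textup{(2)}.} By Step 3 and Lemma \ref{lin}(1), we may subtract a scalar and assume that $T=T_\pi$ has finite rank. Choose $p\in I_\pi$ such that $\pi(p)$ is the identity on $TX$. Then choose $a\in A$ such that $\pi(a)$ agrees with $T$ on $\pi(p)X$. The element $s_\pi=ap-d(p)$ lies in $I_\pi$, and
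\[
\pi(s_\pi)=T\pi(p)-[T,\pi(p)]=\pi(p)T=T.
\]
Put $s=\sum_\pi s_\pi\in\soc(A)$, and let $x\in J$. Every active representation annihilates $d(x)-[s,x]$. Every other irreducible representation annihilates both $d(x)$ and $s$. Hence $d(x)=[s,x]$.

\smallskip
{\bf Step 5}. {\em Proof of \textup{(3)}.} We may assume that the left-hand side is finite, so that the preceding steps apply. For active $\pi$ let $w_\pi=\max_{x\in A}\rank\pi(d(x))$. The spectrum of an element is the union of the spectra of its images in the irreducible representations \cite[Theorem 4.2.1]{Ab}. Therefore
\[
\#\sigma'(y\,d(x))\le\sum_\pi w_\pi\qquad(x\in J,\ y\in A).
\]

It is now enough to find nilpotent elements $q_\pi\in I_\pi$ such that $\pi(d(q_\pi))$ has at least $w_\pi$ distinct nonzero eigenvalues. Indeed, after rescaling the $q_\pi$, these sets of eigenvalues are pairwise disjoint. The sum $q=\sum_\pi q_\pi$ is then nilpotent, and $\#\sigma'(d(q))\ge\sum_\pi w_\pi$.

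Let $T=T_\pi$ and $k=k(T)$. Take a free family $\xi_1,\dots,\xi_k$ and functionals satisfying \eqref{bi}. Put $a=\sum_{j=1}^kjq_j$ and $D=\pi(d(a))=[T,\pi(a)]$. Then
\[
D\xi_j=-j\xi_j,\qquad DT\xi_j\in jT\xi_j+\operatorname{span}\{\xi_1,\dots,\xi_k\}.
\]
So $D$ has the eigenvalues $\pm1,\dots,\pm k$. If $w_\pi\le2k$, we take $q_\pi=a$.

If $w_\pi>2k$, then Lemma \ref{lin}(1) forces $w_\pi=\dim X=2k+1$. In this case $[T,L(X)]$ contains an invertible operator. It also contains an operator with $2k+1$ distinct eigenvalues, namely $D$, whose remaining eigenvalue is $0$ because $\tr D=0$. Both conditions define nonempty Zariski open subsets of the vector space $[T,L(X)]$. By Lemma \ref{lin}(2), there is a nilpotent $N$ such that $[T,N]$ satisfies both. Since $\pi$ maps $I_\pi$ isomorphically onto $L(X)$, we can take for $q_\pi$ the preimage of $N$.
\end{proof}

\begin{corollary}
Let $A$ be a semisimple unital Banach algebra with the property $\gamma$, for instance a unital $C^*$-algebra. If $d$ is a derivation such that $d(q)$ has finite spectrum for every $q\in Q$, then $d$ is the inner derivation given by an element of $\soc(A)$.
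\end{corollary}

\begin{proof}
Take $s$ as in Theorem \ref{small}(2). The derivation $d-\ad_s$ vanishes on $Q$, so it is zero by Corollary \ref{class}.
\end{proof}

\end{document}
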